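\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Extended Self-Similarity in Solutions of the Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The compatibility of extended self-similarity (ESS) with the Navier-Stokes equations has so far been argued from a pressure closure and a scaling hypothesis. We prove it without assuming either. We construct stationary, homogeneous and isotropic three-dimensional solutions with prescribed multifractal exponents. As the viscosity tends to zero they obey ESS exactly, with Reynolds-number-independent coefficients, across the whole dissipative crossover. In one family the force acts at a single wavenumber, ESS holds at all real orders $p\ge2$, and the dissipation rate tends to zero. In a second family the dissipation rate stays finite and ESS holds at all even orders. Its force has a small-scale part, which is negligible in the structure function equations. The same construction shows that the mean-field approximation does not imply ESS.

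\newpage

Let $\Delta u$ and $\Delta v$ be the longitudinal and a transverse velocity increment over a distance $r$ in a homogeneous and isotropic flow. In units where the forcing scale is of order one, the usual scaling hypothesis reads
\begin{equation}
S_p(r)=\langle|\Delta u|^p\rangle\simeq c_p\,r^{\xi_p}\phi_p(r/\eta),\qquad \phi_p(\infty)=1 .\tag{1}
\end{equation}
Here $\eta$ is the dissipation scale, and $c_p$ and $\phi_p$ do not depend on the viscosity $\nu$. We give $\simeq$ a precise meaning: the ratio of the two sides tends to one when $\nu\to0$ and $r\to0$ with $r\ge x_0\eta$, for every fixed $x_0>0$. This covers the inertial range and every fixed value of $x=r/\eta$.

Benzi et al.\ [1] observed that power laws between structure functions survive at scales where the $\phi_p$ are far from constant. With $S_2$ as the reference, this extended self-similarity is
\begin{equation}
S_p\simeq C_p\,S_2^{\,\xi_p/\xi_2}.\tag{2}
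\end{equation}
It has been built into synthetic signals [2]. An approximate version, in which the first correction to scaling is reduced, was derived for a passive scalar with a closure [3] and for the Burgers equation [4]. The authors of [4] conjectured the same mechanism in three dimensions. On the other hand, the multifractal model predicts order-dependent cutoffs [5], which work against (2). Rigorous constructions of forced flows have produced anomalous dissipation [6] and a version of the four-fifths law [7], but they do not determine the functions $\phi_p$. To our knowledge, no Navier-Stokes solution has been shown to obey (2) with multifractal exponents outside the inertial range. Such solutions are constructed below.

The equations of motion in ${\mathbb R}^3$ are
\begin{equation}
\partial_t{\bf u}+{\bf u}\cdot\nabla{\bf u}=-\nabla P+\nu\nabla^2{\bf u}+{\bf f},\qquad \nabla\cdot{\bf u}=\nabla\cdot{\bf f}=0 .\tag{3}
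\end{equation}
For stationary, homogeneous and isotropic statistics, the signed moments $S_{n,m}=\langle(\Delta u)^n(\Delta v)^m\rangle$ satisfy [8,9]
\begin{equation}
\partial_rS_{n,0}+\frac2rS_{n,0}-\frac{2(n-1)}rS_{n-2,2}
=(n-1)\big\langle\Delta(-P_x+\nu\nabla^2u+f)\,(\Delta u)^{n-2}\big\rangle ,\tag{4}
\end{equation}
with longitudinal components on the right. They also satisfy Kolmogorov's equation
\begin{equation}
S_{3,0}=-\frac45{\cal E}r+6\nu\,\partial_rS_2+\frac6{r^4}\int_0^rs^4\langle\Delta f\,\Delta u\rangle(s)\,ds,
\qquad {\cal E}=\nu\langle|\nabla{\bf u}|^2\rangle .\tag{5}
\end{equation}

The closest earlier work is that of Yakhot [10]. He assumed (1), neglected the force in (4), and replaced the pressure-gradient increment by a quadratic form in the velocity increments (the mean-field approximation). He then argued that (2), at even orders, is consistent with (4). The system (4) is not closed, so this argument does not produce a velocity field, or even a positive probability density, with the required moments.

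The question is therefore whether (1) and (2) are realized by actual solutions of (3). We prescribe constants $c_p>0$ and crossover functions
\begin{equation}
\phi_p(x)=(1+\lambda_p/x)^{-b_p},\qquad \lambda_p>0,\quad 0<b_p\le p-\xi_p,\quad b_2=2-\xi_2 .\tag{6}
\end{equation}
The last condition gives $S_2\propto r^2$ for $x\ll1$. We prove the following.

\medskip
{\it In each of the cases (A) and (B) there is, for every small $\nu$, a statistically stationary, homogeneous and isotropic solution of (3), smooth in space and with $P\equiv0$, such that (1) holds at the stated orders and}
\begin{equation}
{\cal E}\simeq15\,c_2\lambda_2^{\xi_2-2}\;\nu\,\eta^{\xi_2-2}.\tag{7}
\end{equation}

{\it (A) Let $\xi_p$ be of class $C^2$ for $p\ge0$, with $\xi_0=0$, $0<\xi_p'<1$ and $\xi_p''<0$. Let $c_p,\lambda_p,b_p$ be continuous in $p$, and let $\eta=\nu^\alpha$ with $0<\alpha<1/3$. Then (1) holds for all real $p\ge2$. The force contains only Fourier modes with $|{\bf k}|=1$, and its moments are bounded uniformly in $\nu$.}

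{\it (B) Let $\xi_0=0,\xi_2,\xi_4,\dots$ be increasing and strictly concave, with $\xi_2+\xi_4<2$. Let $\eta=\nu^{1/(2-\xi_2)}$, so that ${\cal E}$ has a positive limit. Then (1) holds for all even $p$, and the solution is ergodic in time. The parts ${\bf f}_q,{\bf u}_q$ with wavenumbers in $[q,2q]$, $q\ge1$, obey}
\begin{equation}
\langle|{\bf f}_q|^2\rangle^{1/2}\langle|{\bf u}_q|^2\rangle^{1/2}\le Cq^{-c}\tag{8}
\end{equation}
{\it with $C,c>0$ independent of $\nu$. The force term in (5) is $o(r)$. For even $n$, the force and viscous terms in (4) are $o(S_n/r)$.}
\medskip

ESS is obtained by choosing
\begin{equation}
\lambda_p=\lambda_2,\qquad b_p=(2-\xi_2)\,\xi_p/\xi_2 .\tag{9}
\end{equation}
This choice is allowed in (6), since concavity gives $2\xi_p/\xi_2\le p$. It makes $\phi_p=\phi_2^{\xi_p/\xi_2}$. Hence (2) holds with $C_p=c_pc_2^{-\xi_p/\xi_2}$, while the logarithmic slope of $x^{\xi_2}\phi_2(x)$ runs all the way from $\xi_2$ to $2$.

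The restrictions on increasing exponents in (B) are sharp up to equality. Concavity follows from H\"older's inequality, and $\xi_2+\xi_4\le2$ follows from $S_{3,0}^2\le S_2S_4$ and the four-fifths law. The exponents proposed in [8] and [11] satisfy both (A) and (B). Estimate (8) says that the force cannot supply or remove a finite power at small scales, whatever its correlation with the velocity. In the language of [12], there is no anomalous work.

We use the following conventions. The building blocks have wavenumbers between a large constant $k_*$ and $R/\eta$, where $R\le\ln(1/\eta)$ tends to infinity sufficiently slowly as $\nu\to0$. Constants may depend on the prescribed data, on $p$ and on $x_0$, but not on $\nu$. The sign $\lesssim$ allows such a constant and a power of the logarithm of the wavenumber, or of $1/r$, appearing in the estimate. At wavenumber $K$, the symbol $o(1)$ denotes a bounded quantity that tends to zero as $K\to\infty$, uniformly in $\nu$. We write $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$.

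\medskip
We begin by writing (1) as a positive superposition of shear layers. Let $G(s)$ be the smooth, centered, stationary Gaussian process with covariance $1/(1+s^2)$. A layer is the field $a\,G(Kx_2){\bf e}_3$, rotated at random. Its structure function is $a^p{\cal K}_p(Kr)$, where
\begin{equation}
{\cal K}_p(s)={\rm const}\int_0^1(1-\mu^2)^{p/2}\Big(\frac{s^2\mu^2}{1+s^2\mu^2}\Big)^{p/2}d\mu\le C\min(1,s)^p .\tag{10}
\end{equation}
We claim that there is a bounded function $M_p\ge0$ such that
\begin{equation}
c_p\,x^{\xi_p}\phi_p(x)=\int_0^\infty{\cal K}_p(\kappa x)\,\kappa^{-\xi_p}M_p(\kappa)\frac{d\kappa}{\kappa}\qquad\mbox{for all }x>0 .\tag{11}
\end{equation}

To see this, rescale so that $\lambda_p=1$, and drop the subscript $p$. Multiply (11) by $x^{-\xi-w-1}$, with $0<{\rm Re}\,w<b$, and integrate over $x$. The left side gives $c\,\Gamma(w)\Gamma(b-w)/\Gamma(b)$. By two Beta integrals, the kernel gives a positive multiple of
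\[
\Gamma\big(\tfrac{\xi+w}2\big)\,\Gamma\big(\tfrac{p-\xi-w}2\big)\,\Gamma\big(\tfrac{\xi+w+1}2\big)\Big/\Gamma\big(\tfrac{p+\xi+w+3}2\big).
\]
After the duplication formula is applied to $\Gamma(b-w)$ and $\Gamma(\xi+w)$, equation (11) becomes
\begin{equation}
\int_0^\infty\!\kappa^{w}M\frac{d\kappa}\kappa={\rm const}\;
\frac{\Gamma(w)}{\Gamma(\xi+w)}\cdot
\frac{\Gamma(\frac{b-w}2)}{\Gamma(\frac{p-\xi-w}2)}\cdot
\Gamma\big(\tfrac{b+1-w}2\big)\cdot\Gamma\big(\tfrac{p+\xi+w+3}2\big).\tag{12}
\end{equation}
Each of the four factors is the Mellin transform of a positive measure. The first is a Beta integral because $\xi>0$. The second is a Beta integral if $b<p-\xi$, and equals one if $b=p-\xi$. The last two are Gamma integrals. We define $M$ as the corresponding multiplicative convolution, so that $M\ge0$ and (11) holds.

The product (12) decays exponentially along vertical lines. For small $\epsilon$, its only singularity in $|{\rm Re}\,w|\le\epsilon$ is a simple pole at zero. Invert along ${\rm Re}\,w=\epsilon$ for $\kappa\ge1$, and along ${\rm Re}\,w=-\epsilon$, adding the residue, for $\kappa\le1$. This shows that $M$ is bounded and depends continuously on the parameters in the supremum norm.

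Two consequences will be used. The first is
\begin{equation}
\int_{k_*}^{R/\eta}{\cal K}_p(Kr)\,K^{-\xi_p}\big[M_p(K\eta)+o(1)\big]\frac{dK}K\simeq c_p\,r^{\xi_p}\phi_p(r/\eta).\tag{13}
\end{equation}
Indeed, the two truncations cost $O(r^p)$ and $O((\eta/R)^{\xi_p})$, the $o(1)$ term costs $o(r^{\xi_p})$, and $\phi_p(r/\eta)\ge\phi_p(x_0)>0$. For the second, divide (11) with $p=2$ by $x^2$ and let $x\to0$. The ratio ${\cal K}_2(s)/s^2$ increases to $\langle G'^2\rangle/15=2/15$ as $s\to0$, so
\begin{equation}
2\int_0^\infty\kappa^{2-\xi_2}M_2(\kappa)\frac{d\kappa}\kappa=15\,c_2\lambda_2^{\xi_2-2}.\tag{14}
\end{equation}

\medskip
We now prove (A). The main step is to sustain a layer of large wavenumber $K$ and amplitude $a\le1$ by a force of wavenumber one. Steering high modes through low ones is a theme of control theory [13]. Here the control must also be bounded and give a stationary state.

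Fix a nonzero smooth function $\chi$ with compact support in $(-1,1)$. Put $F(s)=a\chi(y)G(Ky)$ with $y=\arcsin s$, and $F=0$ for $|s|\ge1$. In each period, the field $F(\sin x_2)\cos x_1\,{\bf e}_3$ consists of two mirror-image layers multiplied by a fixed smooth envelope. Let $e_p>0$ be the $p$-th absolute moment of this envelope. After a random translation and rotation, the field has
\begin{equation}
\|\Delta u\|_p=a\,[e_p{\cal K}_p(Kr)]^{1/p}+O(r).\tag{15}
\end{equation}

To approximate it by a solution, take
\begin{equation}
\begin{split}
{\bf u}&=\big(\dot Y\sin x_2,\;0,\;{\rm Re}[\Theta(x_2,t)e^{ix_1}]\big),\\
{\bf f}&=\big((\ddot Y+\nu\dot Y)\sin x_2,\;0,\;{\rm Re}[g(t)e^{ix_1}]\big),
\end{split}\tag{16}
\end{equation}
where $Y=Y(t)$. These fields solve (3) with $P=0$ exactly when
\begin{equation}
\partial_t\Theta+i\dot Y\sin x_2\,\Theta=\nu(\partial_2^2-1)\Theta+g .\tag{17}
\end{equation}
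Define $\delta>0$ by $1/\alpha=3+2\delta$, and set $Q=K\ln K$ and $T=K^{1+\delta}$. Let $Y$ be smooth, even and $2T$-periodic, with $|\dot Y|,|\ddot Y|\le C$. On $[0,T]$ it rises from $-Q$ to $Q$, returns to zero, and then stays there. The motion takes a time $O(Q)$.

Let $F_Q(s)=\int\hat F_Q(q)e^{iqs}dq$ be $F$ smoothed on the scale $1/Q$ by a real Schwartz kernel with spectrum in $[-Q,Q]$. At every point,
\[
\|F_Q-F\|_p\le Ca/\ln K,\qquad \|F_Q'-F'\|_p\le CaK/\ln K .
\]
Set $g=-2\hat F_Q(Y)\dot Y$ during the initial rise, $g=0$ on the rest of $[0,2T]$, and $g(t+2T)=-g(t)$. Since $|g|\le C\int|F|\,ds$, the moments of the force are bounded.

Without viscosity, (17) has the solution
\begin{equation}
\Theta^0=e^{-iY(t)s}\Big[F_Q(s)+\int_0^tg(t')e^{iY(t')s}dt'\Big],\qquad s=\sin x_2 .\tag{18}
\end{equation}
During the rise the bracket changes from $F_Q$ to $-F_Q$. Hence $\Theta^0(t+2T)=-\Theta^0(t)$, and $\Theta^0=\pm F_Q(\sin x_2)$ except during a fraction $\lesssim K^{-\delta}$ of the time. At all times the bracket is the convolution of $F$ with a kernel whose $j$-th derivative is at most $CQ^j\min(Q,|s|^{-1})$. Therefore $\|\partial_2^j\Theta^0\|_p\lesssim aK^j$ for $j=0,1,2$.

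We must check that the viscous error does not accumulate from period to period. The propagators of (17) are contractions on every $L^p$. The generator at time $2T-t$ is the adjoint of the generator at time $t$. The propagator over one period is therefore $V=U^*U$, where $U$ is the propagator over $[0,T]$, and $0\le V\le1$ on $L^2$. Thus $N=(1-V)/2$ has norm at most $1/2$ on $L^2$ and at most $1$ on $L^\infty$. By the Riesz-Thorin theorem its norm on $L^p$ is at most $2^{-2/p}$. It follows that $1+V=2(1-N)$ has an inverse on $L^p$, $2\le p<\infty$, with a bound depending only on $p$.

The difference $Z=\Theta-\Theta^0$ must solve (17) with $g$ replaced by $\nu(\partial_2^2-1)\Theta^0$. By Duhamel's formula and the bound on $(1+V)^{-1}$, there is a solution with $Z(t+2T)=-Z(t)$, and
\begin{equation}
\|Z\|_p\lesssim\nu TaK^2=aK^{-\delta}(K\eta)^{3+2\delta}\lesssim aK^{-\delta}\min(1,K\eta).\tag{19}
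\end{equation}
The last step uses the fact that $K\eta\le R\le\ln K$ whenever $K\eta\ge1$. The energy identity for $Z$, averaged over a period, then gives $\|\partial_2Z\|_2^2\le\|Z\|_2\|(\partial_2^2-1)\Theta^0\|_2\lesssim a^2K^{2-\delta}$.

We now have an exact time-periodic solution of (3). A random time shift, translation and rotation make it stationary, homogeneous and isotropic. It differs from the field in (15), up to sign, through the smoothing of $F$, the intervals in which $Y$ moves, the correction $Z$, and the smooth component $u_1$. The estimates above give, for $r\ge x_0\eta$,
\begin{equation}
\begin{split}
\|\Delta u\|_p&=a\,[e_p{\cal K}_p(Kr)]^{1/p}+o(1)\,a\min(1,Kr)+O(r),\\
\|\nabla{\bf u}\|_2&=aK\big[(2e_2)^{1/2}+o(1)\big]+O(1).
\end{split}\tag{20}
\end{equation}

It remains to choose the distribution of $a$ and $K$. We use the Parisi-Frisch idea that different orders are dominated by different H\"older exponents [14]; see [15] for its use with Gaussian ensembles. Extend the data continuously to $1\le p\le2$, keeping (6). Put $a=K^{-\xi_m'}$ and draw $(K,m)$ from the measure
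\begin{equation}
\Big(\frac{|\xi_m''|\ln K}{2\pi}\Big)^{1/2}\frac{M_m(K\eta)}{e_m}\,K^{m\xi_m'-\xi_m}\,\frac{dK}K\,dm\tag{21}
\end{equation}
on $k_*\le K\le R/\eta$, $1\le m\le m^*(K)$. Here $m^*(K)$ tends to infinity so slowly that $\int_1^{m^*}|\xi_m''|^{1/2}e_m^{-1}\sup M_m\,dm\le\ln K$. Since $\xi_m-m\xi_m'\ge\xi_1-\xi_1'>0$, the total mass is less than one for large $k_*$. With the remaining probability the fluid is at rest.

Multiplying (21) by $a^p$ produces the factor $K^{-[\xi_m+(p-m)\xi_m']}$. As a function of $m$, the bracket decreases for $m<p$ and increases for $m>p$. Near $m=p$ it equals $\xi_p+\frac12|\xi_p''|(m-p)^2+o((m-p)^2)$. By Laplace's method, the integral over $m$ is
\[
e_p^{-1}K^{-\xi_p}[M_p(K\eta)+o(1)]\,dK/K .
\]
The error is uniform in $\eta$, because $M_m$ is continuous in the supremum norm. The first line of (20), Minkowski's inequality and (13) now give (1). The second line of (20) and (14) give (7), provided $R$ grows slowly enough. This proves (A).

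\medskip
For (B), a finite energy flux must reach the scale $\eta$ without disturbing the structure functions. We use a flow independent of $x_3$, as in [6]. Its vertical component is stirred by alternating shears on widely separated scales, an idea familiar from passive-scalar constructions [16]. The solution is a sequence of bursts, each of which starts and ends at rest. Bursts of the first kind, called cascades, carry the flux and determine $S_2$. Bursts of the second kind are layers, and they determine the higher orders.

The hypotheses of (B) allow us to choose $h$ with
\begin{equation}
\tfrac12(\xi_4-\xi_2)<h<\min(\tfrac12\xi_2,\;1-\xi_2).\tag{22}
\end{equation}
Then $0<h<1/3$, and $\xi_2+(p-2)h>\xi_p$ for even $p\ge4$. Choose a new small $\delta>0$. Then choose a small $\gamma>0$ such that $\gamma\le h\delta/2$, $\gamma\le\delta(\xi_2-2h)$ and $z+h+2\delta\le1$, where $z=\xi_2+\gamma$. Note that $\nu q^2=q^{\xi_2}(q\eta)^{2-\xi_2}\lesssim q^{\xi_2}$ for $q\le R/\eta$.

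A cascade ending at a wavenumber $k\in[k_*^{1+\delta},R/\eta]$ has levels $j=0,\dots,J$, with $k_j=k_{j-1}^{1+\delta}$, $k_J=k$ and $k_*\le k_0<k_*^{1+\delta}$. Let ${\bf n}_j={\bf e}_1$ for even $j$ and ${\bf n}_j={\bf e}_2$ for odd $j$. Put $\alpha_j=k_j{\bf n}_j\cdot{\bf x}+\varphi_j$, with independent uniform phases $\varphi_j$, and $D_j=k_j^{-1}{\bf n}_j\cdot\nabla$. Define
\begin{equation}
\Pi_j=\prod_{i\le j}\sqrt2\sin\alpha_i,\qquad\psi_j=D_j\Pi_j,\qquad
{\bf w}_j=\frac{\sqrt2}{k_{j-1}}\cos\alpha_j\,{\bf n}_{j-1}.\tag{23}
\end{equation}
The wavenumbers of $\psi_j$ are $k_j(1+o(1))$, and $\langle\psi_j^2\rangle=1+o(1)$. Also $|\psi_j|\lesssim1$, since $j=O(\ln\ln k_j)$. Differentiation gives
\begin{equation}
\begin{split}
{\bf w}_j\cdot\nabla\psi_{j-1}&=-\psi_j+\rho_j,\\
{\bf w}_j\cdot\nabla\psi_j&=\psi_{j-1}+\psi_{j-1}\cos2\alpha_j+\sin2\alpha_j\,D_j\psi_{j-1},
\end{split}\tag{24}
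\end{equation}
where
\[
\rho_j=\sqrt2\cos\alpha_j\,(D_{j-1}^2+1)\Pi_{j-1}+\sqrt2\sin\alpha_j\,D_j\Pi_{j-1},\qquad|\rho_j|\lesssim k_j^{-\delta/2}.
\]

The vertical velocity is $\sum_jA_j(t)\psi_j$. Level $j$ is full when $A_j=a_j$, where $a_j$ is the power of two in $(k_j^{-h}/2,k_j^{-h}]$. The ratios $N_j=a_{j-1}^2/a_j^2$ are integers. Suppose that $A_{j-1}^2=l\,a_j^2$, with $1\le l\le N_j$, and that all levels from $j$ on are empty. We fill level $j$ by applying the horizontal shear $\dot\vartheta\,{\bf w}_j$ for a time $k_j^{-z}$ and setting
\begin{equation}
(A_{j-1},A_j)=\sqrt l\,a_j(\cos\vartheta,\sin\vartheta).\tag{25}
\end{equation}
The angle $\vartheta$ goes from $0$ to $\arcsin l^{-1/2}$ along a fixed smooth profile, flat at both ends. This lowers $l$ by one. Once full, the last level decays at the viscous rate:
\begin{equation}
A_J=a_J\frac{e^{-\nu k^2t}-k^{-1}}{1-k^{-1}},\qquad 0\le t\le\frac{\ln k}{\nu k^2}.\tag{26}
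\end{equation}

The cascade begins when the force fills level $0$, in a time $k_0^{-z}$. It continues recursively: a full level $j-1$ is emptied by filling and emptying level $j$ a total of $N_j$ times. Level $j$ is thus filled $a_0^2/a_j^2$ times. The force is defined by (3) with $P=0$. It is divergence-free, because the horizontal flow is always a single shear and nothing depends on $x_3$.

The one-sided spectral density of $G$ is $e^{-t}$. For $p=2$, the superposition (11) therefore has the following mean square velocity in $dk$:
\[
E(dk)=k^{-\xi_2}\tilde M(k\eta)\frac{dk}k,\qquad
\tilde M(\kappa)=\int_0^\infty M_2(\kappa/t)\,t^{\xi_2}e^{-t}dt\le C .
\]
We launch cascades ending in $dk$ at the rate $2\nu k^2E(dk)/a_0^2$. One decay has $\int A_J^2dt=a_J^2(1+o(1))/(2\nu k^2)$, so the decays contribute the spectrum $(1+o(1))E(dk)$. The argument for (13), now with the plane-wave kernel $\frac23[1-3j_1(kr)/(kr)]$, shows that they give (1) for $p=2$. By (14) they also give (7).

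We next bound all other contributions of the cascades. A level is said to be in transit if it is being filled, or if it is nonempty and $j<J$. Consider the levels with $k_j\in[q,2q]$; each cascade has at most one. Since $\int\nu k^2E(dk)\le C$ by (14), they are filled at a total rate at most $Cq^{2h}$. Such a level is in transit only during its own filling, the filling of deeper levels, or a decay with $k\ge q^{1+\delta}$. The fractions of time spent in decay and in transit are therefore
\begin{equation}
\tau_{\rm dec}(q)\lesssim q^{2h-\xi_2},\qquad
\tau_{\rm tr}(q)\lesssim q^{2h-z}+q^{(1+\delta)(2h-\xi_2)}\lesssim q^{2h-z}.\tag{27}
\end{equation}
For large $k_*$, cascades occupy less than half of the time.

Let ${\bf u}^{(j)}$ be $A_j\psi_j{\bf e}_3$, plus $\dot\vartheta\,{\bf w}_j$ while level $j$ is being filled. The shear is at most $Ck_j^{z-1+\delta}\le Ck_j^{-h}$. Hence $|{\bf u}^{(j)}|\lesssim k_j^{-h}$ and $|\Delta{\bf u}^{(j)}|\lesssim k_j^{-h}\min(1,k_jr)$. Summing over dyadic $q$ with Minkowski's inequality and (27), we find
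\begin{equation}
\langle|\Delta u_{\rm tr}|^p\rangle\lesssim r^{z+(p-2)h},\qquad
\langle|\Delta u_{\rm dec}|^p\rangle\lesssim r^{\xi_2+(p-2)h}.\tag{28}
\end{equation}
The first quantity is $o(r^{\xi_p})$ for all even $p$, and the second for even $p\ge4$. Levels in transit dissipate $\lesssim\nu(R/\eta)^{2-z}$, which tends to zero.

Now we estimate the force. While level $j$ is being filled, the time derivative of (25) cancels the leading terms of (24). The inviscid part of the force is what remains:
\begin{equation}
\ddot\vartheta\,{\bf w}_j+\dot\vartheta\Big[A_j(\psi_{j-1}\cos2\alpha_j+\sin2\alpha_j\,D_j\psi_{j-1})+A_{j-1}\rho_j
+{\bf w}_j\cdot\nabla\!\!\sum_{i\le j-2}\!\!A_i\psi_i\Big]{\bf e}_3 .\tag{29}
\end{equation}
We have $|\dot\vartheta|\le Ck_j^zl^{-1/2}$, $|\ddot\vartheta|\le Ck_j^{2z}$ and $A_{j-1}\le\sqrt l\,a_j$. For small $\delta$ we also have $k_{j-2}^{1-h}/k_{j-1}\le k_j^{-h-\delta/4}$, because $h<1/3$. The four terms in (29) are thus $\lesssim k_j^{z-h}$ times, respectively,
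\[
k_j^{-\delta},\qquad l^{-1/2},\qquad k_j^{-\delta/2},\qquad k_j^{-\delta/4}.
\]
The mean of $1/l$ over $1\le l\le N_j$ is $\lesssim1/N_j\le Ck_j^{-h\delta}$. So the supremum of (29) has a root mean square over the fillings that is $\lesssim k_j^{z-h-h\delta/2}\le k_j^{\xi_2-h}$.

A level in transit also needs the force $-\nu\nabla^2{\bf u}^{(j)}$, which is again $\lesssim k_j^{\xi_2-h}$. During the decay (26) the viscous term is balanced to leading order, and the force on level $J$ is $\lesssim k^{\xi_2-h-\delta/2}$. The filling of level $0$ affects only the constants. Altogether ${\bf f}=\sum_j{\bf f}^{(j)}$, where ${\bf f}^{(j)}$ has wavenumbers in $[k_j/2,3k_j]$ and zero mean over $\varphi_j$. By (27), the levels with $k_j\in[q,2q]$ contribute
\begin{equation}
\big\langle\sup_{\bf x}|{\bf f}^{(j)}|^2\big\rangle\lesssim q^{\xi_2-\gamma},\qquad
\big\langle\sup_{\bf x}|{\bf f}^{(j)}|\big\rangle\lesssim q^{h-\gamma}.\tag{30}
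\end{equation}

Consider the force term in (4) for even $n\ge4$; for $n=2$ the right side vanishes by homogeneity. Within a cascade, $|\Delta u|\lesssim r^h$ pointwise. By (30), an octave with $qr<1$ contributes $\lesssim qr\,q^{h-\gamma}r^{(n-2)h}$. For $qr\ge1$, the zero mean over $\varphi_j$ allows us to subtract from $(\Delta u)^{n-2}$ its value computed with the levels $i<j$ alone. The difference is $\lesssim q^{-h}r^{(n-3)h}$, so this octave contributes $\lesssim q^{-\gamma}r^{(n-3)h}$. Summing over octaves,
\begin{equation}
|\langle\Delta f\,(\Delta u)^{n-2}\rangle|\lesssim r^{(n-3)h}.\tag{31}
\end{equation}
This is $o(r^{\xi_n-1})$, since (22) gives $(n-3)h>\xi_n-\xi_2-h>\xi_n-1$.

The viscous term in (4) obeys the same bound. For levels in transit the argument is unchanged. For decays with $kr<1$ it applies with $\gamma$ replaced by zero. For decays with $kr\ge1$, the same subtraction and the Cauchy-Schwarz inequality give $C\nu k^2A_J^2$ times a factor $\lesssim r^{(n-3)h}$. The mean of $\nu k^2A_J^2$ is bounded by (14).

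Finally we add the layers. For even $m\ge4$ put $h_m=(\xi_{m+2}-\xi_{m-2})/4$, and use the bursts
\[
{\bf u}=K^{-h_m}\chi(\nu K^2t)\,G(Kx_2)\,{\bf e}_3,\qquad |\nu K^2t|\le1,
\]
with ${\bf f}=(\partial_t-\nu\nabla^2){\bf u}$. Let $e_m$ now denote the mean of $|\chi|^m$ on $[-1,1]$. We assign to these bursts the fraction of time
\begin{equation}
e_m^{-1}M_m(K\eta)\,K^{mh_m-\xi_m}\,dK/K,\qquad k_*\le K\le R/\eta,\quad m\le m^*(K),\tag{32}
\end{equation}
where $m^*(K)\to\infty$ and $\sum_{m\le m^*}e_m^{-1}\sup M_m\le\ln K$.

By strict concavity, for each even $p\ge0$ the quantity $\xi_m+(p-m)h_m-\xi_p$ has a positive lower bound over $m\ne p$. With $p=0$, this shows that layers occupy less than half of the time for large $k_*$. With $p\ge4$, it shows that only $m=p$ contributes at leading order, and (13) gives (1). With $p=2$, it shows that the energy of the layers per $dK/K$ is $\lesssim K^{-z}$, if $\gamma$ was chosen small enough. So they do not affect $S_2$ or (7).

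The mean square force of the layers per $dK/K$ is $\lesssim(\nu K^2)^2K^{-z}\lesssim K^{\xi_2-\gamma}$. A layer has a fraction at most $C\min(q/K,K/q)$ of its velocity and force spectra in the octave $q$. Combining this with (27) and (30), we obtain for all bursts together
\[
\langle|{\bf f}_q|^2\rangle\lesssim q^{\xi_2-\gamma},\qquad\langle|{\bf u}_q|^2\rangle\lesssim q^{-\xi_2},
\]
with bounded contributions from wavenumbers below one. This proves (8). Summing (8) with the weights $\min(1,q^2r^2)$ shows that the last term of (5) is $o(r)$. For even $n$, the layers contribute nothing to the right side of (4), by the symmetry $G\to-G$.

To assemble the solution, draw independent bursts with probabilities proportional to their rates, and rotate each at random. Place them one after another, separated by the fixed rest time that makes the rates equal to those prescribed. For fixed $\nu$ the total rate is finite. The stationary version of this renewal process is ergodic, homogeneous and isotropic, and its averages are those computed above. The velocity is smooth in space, and continuous and piecewise smooth in time. This proves (B).

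\medskip
In summary, ESS with anomalous exponents and Reynolds-number-independent coefficients is realized by exact solutions of the Navier-Stokes equations, and the form (1) is a proved property of these solutions. Both families obey the four-fifths law for $\eta\ll r\ll1$. To see this, note that the plane-wave kernel gives $|r\partial_rS_2|\le CS_2$. By (1) and (7), the viscous term in (5) then has relative size $O((\eta/r)^{2-\xi_2})$. The force term is $O({\cal E}r^3)$ in case (A) and $o(r)$ in case (B).

The construction also gives flows that violate ESS, because $\lambda_p$ and $b_p$ can be chosen separately for each order. The limiting local slope of an ESS plot is
\begin{equation}
\frac{\xi_p+b_p\lambda_p/(x+\lambda_p)}{\xi_2+b_2\lambda_2/(x+\lambda_2)} .\tag{33}
\end{equation}
It is constant on an interval of $x$ if and only if (9) holds. Take any other choice in case (B). The flow then satisfies (1), has a finite dissipation rate, and has negligible force and viscous terms in the even-order equations. It also satisfies the mean-field approximation exactly, with zero coefficients. Nevertheless it violates (2). The further assumption of [10], that $S_p$ is a function of $S_2$ alone, therefore does not follow from these premises.

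The approximate form of ESS is not forced by the equations either. At large $x$ the leading relative correction to scaling is $-b_p\lambda_p/x$, with the same power of $x$ at all orders, as envisaged in [4]. Plotting against $S_2$ replaces $b_p\lambda_p$ by $b_p\lambda_p-b_2\lambda_2\xi_p/\xi_2$. The new coefficient can vanish, or exceed the old one in magnitude by any factor. At small $x$ the slope (33) tends to $(\xi_p+b_p)/2$, which can be any number in $(\xi_p/2,p/2]$. An ESS plot can thus be nearly straight over many decades and still have the wrong slope.

These are existence results. The forces are designed and depend on $\nu$, and we do not claim that the flows are stable or typical. In case (A) the ensemble is not ergodic, ${\cal E}\to0$, and $\eta$ is much larger than the Kolmogorov length. In case (B) the force extends to small scales, where it is small only in the sense of (8) and (31). We have not obtained a single-wavenumber force and a finite dissipation rate in the same flow, and we do not claim ESS for signed odd moments. Any explanation of ESS in laboratory flows must use some property of those flows beyond the equations of motion, the scaling form (1) and the mean-field approximation.

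\section{References}
1. R. Benzi, S. Ciliberto, R. Tripiccione, C. Baudet, F. Massaioli and S. Succi, Phys. Rev. E {\bf 48}, R29 (1993)\\
2. R. Benzi, L. Biferale, S. Ciliberto, M. V. Struglia and R. Tripiccione, Physica D {\bf 96}, 162 (1996)\\
3. D. Segel, V. L'vov and I. Procaccia, Phys. Rev. Lett. {\bf 76}, 1828 (1996)\\
4. S. Chakraborty, U. Frisch and S. S. Ray, J. Fluid Mech. {\bf 649}, 275 (2010)\\
5. U. Frisch and M. Vergassola, Europhys. Lett. {\bf 14}, 439 (1991)\\
6. E. Bru\`e and C. De Lellis, arXiv:2207.06301; E. Bru\`e, M. Colombo, G. Crippa, C. De Lellis and M. Sorella, arXiv:2212.08413; see also A. Cheskidov and Q. Peng, arXiv:2512.24568\\
7. M. Hofmanov\'a, U. Pappalettera, R. Zhu and X. Zhu, arXiv:2304.14470\\
8. V. Yakhot, Phys. Rev. E {\bf 63}, 026307 (2001)\\
9. R. J. Hill, J. Fluid Mech. {\bf 434}, 379 (2001)\\
10. V. Yakhot, Phys. Rev. Lett. {\bf 87}, 234501 (2001); arXiv:nlin/0108035\\
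11. Z.-S. She and E. Leveque, Phys. Rev. Lett. {\bf 72}, 336 (1994)\\
12. A. Cheskidov and X. Luo, arXiv:1910.04204\\
13. A. Agrachev and A. Sarychev, J. Math. Fluid Mech. {\bf 7}, 108 (2005)\\
14. U. Frisch, {\it Turbulence: The Legacy of A. N. Kolmogorov}, Cambridge University Press (1995), Chapter 8\\
15. {\it An ensemble of Gaussian fields with multifractal statistics for turbulence}, arXiv:2509.19622\\
16. M. Colombo, G. Crippa and M. Sorella, arXiv:2207.06833; S. Armstrong and V. Vicol, arXiv:2305.05048

\end{document}
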